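# Asymptotically exact density functional for Strauss's model of transitive networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strauss's model is the basic ensemble of networks with clustering. Escribano and Cuesta approximated its free energy by a fundamental-measure density functional that allows a different parameter on every link and triangle. We obtain an explicit functional whose error in the *total* free energy of a network with $N$ nodes is $O(1/N)$. It holds for arbitrary bounded triangle couplings of either sign, at every density profile that is strictly stable in mean-field theory. If all couplings are bounded in modulus by a constant below $27/8$, this includes every profile bounded away from 0 and 1. The partition function follows up to a factor $1+O(1/N)$. By comparison, the fundamental-measure functional has an error of order $N$, which we evaluate for homogeneous and homophilic networks.

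## I. Introduction

An observed network is usually regarded as one sample from an ensemble. Exponential random graphs give this ensemble the form of a Gibbs measure, so fitting or comparing models requires a partition function. A likelihood ratio depends on that function up to a constant factor. The free energy per link is far too coarse to determine it.

The simplest ensemble with clustering is Strauss's model [1], which assigns an energy to links and triangles. Park and Newman [2] solved it in mean-field approximation. For uniform attractive couplings, this solution and its first-order transition are exact in the thermodynamic limit [3,4].

Real networks are not uniform. Escribano and Cuesta [5] therefore let every link and triangle have its own parameter, and built a fundamental-measure functional from the free energy of an isolated triangle. They found it more accurate than mean field on small networks, but gave no error estimate. The rigorous results we know for inhomogeneous models concern the leading order $N^2$. Nonlinear large deviation theory [6,7], applied to models with covariates in Ref. [8], leaves errors that grow as a power of $N$. Magnanini [9] obtained the limiting free energy of block models.

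Corrections to the leading order have been studied for homogeneous models. Ding and Fang [10] proposed a second-order approximation of the measure. Liu, Shao, Shi and Xu [11] and Miao and Zhao [12] found the order-$N$ correction that governs fluctuations at the critical point. These works rely on all nodes being equivalent.

This paper has two goals. The first is to determine the density functional of the fully inhomogeneous model with an error that tends to zero. The second is to identify what the functional of Ref. [5] omits. The expansion at fixed densities and the summation of ring diagrams are familiar from spin systems [13–15]. What is new here is the complete set of terms for Strauss's model and a proof of the error bound, with no symmetry or weak-coupling assumption.

Section II defines the model and Sec. III states the results. Sections IV and V apply them to homogeneous and homophilic networks, and Sec. VI discusses their limits. The proofs are in the appendices.

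## II. The inhomogeneous model as a lattice gas

Let $\tau_e\in\{0,1\}$ be the occupation of link $e=ij$ of the complete graph on $N$ nodes. We denote a triangle $\Delta$ either by its nodes $ijk$ or by its links $e,f,g$. Two distinct links are *adjacent* if they share a node. The *star* of a node is the set of links containing it. The grand partition function and the exact density functional are

$$\Xi(\phi)=\sum_\tau\exp\Big(\sum_e\phi_e\tau_e+\sum_\Delta\frac{\gamma_\Delta}{N}\tau_e\tau_f\tau_g\Big),\qquad F(\rho)=\max_\phi\,[\phi\cdot\rho-\log\Xi(\phi)].\tag{1}$$

The maximum is attained at the unique $\phi$ for which $\langle\tau_e\rangle=\rho_e$ for all $e$. The mean-field functional is

$$F_0(\rho)=\sum_e\Phi_2(\rho_e)-\sum_\Delta\frac{\gamma_\Delta}{N}\rho_e\rho_f\rho_g,\qquad \Phi_2(x)=x\log x+(1-x)\log(1-x).\tag{2}$$

Fix $\Gamma,\delta,c>0$. We assume $|\gamma_\Delta|\le\Gamma$. We call a profile *stable* if $\delta\le\rho_e\le1-\delta$ for all $e$ and

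$$F_0(q)-F_0(\rho)-\nabla F_0(\rho)\cdot(q-\rho)\ge c\sum_e(q_e-\rho_e)^2\quad\text{for all }q\in[0,1]^{\binom N2}.\tag{3}$$

Thus $\rho$ is a nondegenerate global minimum of the mean-field grand potential at $\phi=\nabla F_0(\rho)$. All estimates below are for large $N$ and are uniform over couplings and stable profiles with given $\Gamma,\delta,c$.

Put $v_e=\rho_e(1-\rho_e)$ and $a_e=(1-2\rho_e)/\sqrt{v_e}$. For each triangle define

$$t_\Delta=\frac{\gamma_\Delta}{N}\sqrt{v_ev_fv_g},\qquad B_{ef}=\frac{\gamma_\Delta}{N}\rho_g\sqrt{v_ev_f},\tag{4}$$

and set $B_{ef}=0$ if $e,f$ are not adjacent. Stability makes $\mathbb 1-B$ positive definite, and we write

$$G=(\mathbb 1-B)^{-1}=\mathbb 1+D.$$

## III. The density functional

### A. Free energy

Our main result is that **at every stable profile**

$$\boxed{F(\rho)=F_0(\rho)-W_1-W_2+O(1/N)}\tag{5}$$

where

$$W_1=-\tfrac12\log\det(\mathbb 1-B)+\tfrac12\sum_\Delta t_\Delta^2\tag{6}$$

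is $O(N)$, and

$$\begin{aligned}W_2={}&-\tfrac14\sum_eD_{ee}^2+\tfrac16\sum_\Delta a_ea_fa_g\,t_\Delta^3\\&+\sum_\Delta\sum_{\rm cyc}\Big[\tfrac16a_fa_gD_{fg}^3+\tfrac12t_\Delta^2a_fa_gD_{fg}+t_\Delta a_eD_{ef}D_{eg}\Big]\\&+\sum_{\{ijkl\}}t_{ijk}t_{ijl}t_{ikl}t_{jkl}+\sum_{\{ij\}}\sum_{\{kl\}}t_{ijk}t_{ijl}D_{ik,il}D_{jk,jl}\end{aligned}\tag{7}$$

is $O(1)$. The cyclic sum runs over the three choices of $e$ in $\Delta$. Braces denote unordered sets, and $i,j,k,l$ are distinct. The proof occupies Appendices A–E.

### B. Correlations and partition function

The key step is a bound on all correlations. In the Gibbs state with stable densities $\rho$, the joint cumulant of any $m\ge2$ links, repetitions allowed, satisfies

$$\kappa(\tau_{e_1},\dots,\tau_{e_m})=O(N^{2-V}).\tag{8}$$

Here $V$ is the number of nodes spanned by the links, and the constant may depend on $m$ (Appendix C).

We also obtain the partition function. Suppose that $F_0(q)-\phi\cdot q$ has a stable minimizer $\rho$. Then (Appendix E)

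$$\log\Xi(\phi)=\phi\cdot\rho-F_0(\rho)+W_1+W_2+\tfrac12\theta\cdot G\theta+O(1/N),\tag{9}$$

$$\theta_e=\sum_{\Delta\ni e}t_\Delta D_{fg}+\frac{a_e}2\Big(D_{ee}+\sum_{\Delta\ni e}t_\Delta^2\Big).\tag{10}$$

Thus the mean-field solution, one determinant and one matrix inverse give $\Xi$ up to a factor $1+O(1/N)$.

### C. Range of validity

Appendix F proves two criteria for (3).

1. If $\Gamma<27/8$, then (3) holds at every profile, with $c=2(1-8\Gamma/27)$. The constant $27/8$ is sharp, because it is the critical coupling of the uniform model. For block models, Ref. [9] proved uniqueness of the minimizer for $\Gamma<2$.
2. Let all $\gamma_\Delta\ge0$, of any size, and put $\lambda_e=(N\rho_e^2)^{-1}\sum_{\Delta\ni e}\gamma_\Delta\rho_f\rho_g$. Then (3) holds if, for each $e$, the function $\Phi_2(x)-\lambda_ex^3/3$ exceeds its tangent at $\rho_e$ by at least $c(x-\rho_e)^2$.

Some stability assumption is necessary. Suppose the left side of (3) is below $-\varepsilon N^2$ for some $q$, and write $\rho=\lambda q+(1-\lambda)q'$ with $\lambda$ small. Since $F$ is convex and $F\le F_0$,

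$$F(\rho)\le F_0(\rho)-\lambda\varepsilon N^2+O(\lambda^2N^2).$$

In that case even the leading term of (5) is wrong.

### D. Error of the fundamental-measure functional

The functional of Ref. [5] is $F_{\rm FM}=\sum_\Delta\Phi_3-(N-3)\sum_e\Phi_2$, where $\Phi_3$ is the free energy of an isolated triangle. Expanding in $\gamma_\Delta/N$,

$$\Phi_3=\sum_{e\in\Delta}\Phi_2(\rho_e)-\frac{\gamma_\Delta}N\rho_e\rho_f\rho_g-\tfrac12\Big(t_\Delta^2+\sum_{\rm cyc}B_{fg}^2\Big)+O(N^{-3}).$$

Comparison with (5) gives

$$F-F_{\rm FM}=\tfrac12\log\det(\mathbb 1-B)+\tfrac14\operatorname{tr}B^2+O(1).\tag{11}$$

For nonnegative couplings the right side equals $-\sum_{k\ge3}\operatorname{tr}B^k/2k+O(1)$. If all couplings exceed a positive constant, $\operatorname{tr}B^3$ alone is of order $N$. The error of $F_{\rm FM}$ is then exactly of order $N$, the same order as that of mean field.

## IV. Homogeneous networks

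### A. Free energy

Let $\rho_e=\rho$ and $\gamma_\Delta=\gamma\ge0$. By criterion 2, every $(\rho,\gamma)$ with $0<\rho<1$ outside the closed coexistence region is stable. Define

$$b=\gamma\rho^2(1-\rho),\qquad d=\frac b{1-b},\qquad w=\gamma v^{3/2}.$$

The matrix $B$ is $b/N$ times the adjacency matrix of the line graph of the complete graph. The latter has eigenvalues $2(N-2)$, $N-4$ and $-2$, with multiplicities $1$, $N-1$ and $N(N-3)/2$. From $D=B+BD$, up to $O(N^{-2})$, we have $D_{ef}=d/N$ for adjacent links and $D_{ee}=2bd/N$. Hence, up to $O(1/N)$,

$$W_1=-\frac{N-1}2\log(1-b)+(N-3)\Big(\frac{w^2}{12}-\frac b2\Big)-\frac12\log(1-2b)-2d+\frac{b^2}2,\tag{12}$$

$$W_2=-\frac{b^2d^2}2+\frac{a^3w^3}{36}+\frac{a^2d^3}{12}+\frac{a^2w^2d}4+\frac{awd^2}2+\frac{w^4}{24}+\frac{w^2d^2}4.\tag{13}$$

### B. Comparison with earlier calculations

The free energy per link satisfies

$$f=f_{\rm FM}+\frac1N\Big[\log(1-b)+b+\frac{b^2}2\Big]+O(N^{-2}).\tag{14}$$

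This corrects the $1/N$ expansion of Ref. [5]. Stability forces $b<1/2$, so the bracket is smaller than $0.07$ in modulus. This is consistent with the good numerical accuracy reported there.

Two independent results provide checks. The order-$N$ part of (12), together with that of $-F_0$, reproduces the finite-size correction of Ref. [12] for triangles. Also, (10) stays finite at the critical point $\rho=2/3$, $\gamma=27/8$. There $N\sqrt v\,\theta-2\gamma\rho^2v$ tends to $-11/16$, the drift constant of Ref. [11].

## V. Non-homogeneous networks: Homophily

Let $B^{(i)}$ be the restriction of $B$ to the star of node $i$. Appendix A shows that

$$\log\det(\mathbb 1-B)=\sum_i\log\det(\mathbb 1-B^{(i)})+O(1).\tag{15}$$

So the term missing from $F_{\rm FM}$ comes from collective fluctuations of the links around each node.

Suppose there are finitely many node types, with $N_\alpha=u_\alpha N$ nodes of type $\alpha$, and that couplings and densities depend only on types. Define

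$$M^{(\alpha)}_{\beta\mu}=\gamma_{\alpha\beta\mu}\,\rho_{\beta\mu}\sqrt{u_\beta u_\mu v_{\alpha\beta}v_{\alpha\mu}}.$$

For a node of type $\alpha$, $B^{(i)}$ is a block-constant matrix with its diagonal removed. The nonzero eigenvalues of the block-constant matrix are those of $M^{(\alpha)}$, up to $O(1/N)$. Removing the diagonal adds $\operatorname{tr}M^{(\alpha)}+O(1/N)$ to the log-determinant. Therefore

$$F=F_{\rm FM}+\sum_\alpha\frac{N_\alpha}2\Big[\log\det(\mathbb 1-M^{(\alpha)})+\operatorname{tr}M^{(\alpha)}+\tfrac12\operatorname{tr}(M^{(\alpha)})^2\Big]+O(1).\tag{16}$$

For the homophily model of Ref. [5], the correction consists of two $2\times2$ determinants. It applies at all interior densities when $|\gamma_\pm|<27/8$, and at every stable profile otherwise. Equation (5) supplies the constant term as well.

## VI. Discussion and conclusions

We have determined the free energy of the inhomogeneous Strauss model with an error of $O(N^{-3})$ per link. The error of the fundamental-measure functional is of order $N^{-1}$ per link. Neither the couplings nor the densities need any block structure or regularity.

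The result has two limits. It excludes critical points and phase coexistence, where (3) fails. It is also asymptotic, and we have not optimized its constants. We therefore make no claim about networks with ten or twenty nodes, where the functional of Ref. [5] may still be the more convenient one.

## Appendix A: Bounds on the propagator

Expanding (3) around $q=\rho$ gives $\mathbb 1-B\ge2c\delta(1-\delta)$. Every principal submatrix inherits this bound, and the next argument applies to each of them.

Let $(\mathbb 1-B)z=x$ with $\|x\|_\infty\le1$. Then $\|z\|_2=O(N)$. Let $z^i$ be the restriction of $z$ to star $i$. It solves $(\mathbb 1-B^{(i)})z^i=x^i+x'$, where

$$x'_{ij}=\sum_kB_{ij,jk}z_{jk}=O(N^{-1/2}\|z^j\|_2).$$

Thus $\|x'\|_2=O(\sqrt N)$, and so $\|z^i\|_2=O(\sqrt N)$. The equation for a single link now gives $z_{ij}=O(1)$. Hence the inverse is bounded in the maximum norm.

A column of $D$ solves $(\mathbb 1-B)D_{\cdot f}=B_{\cdot f}$, so its entries are $O(1/N)$. Restrict this system to the links disjoint from $f$. Each such link is adjacent to only four neighbors of $f$, so the source becomes $O(N^{-2})$. Therefore

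$$D_{ef}=O(N^{-1})\ \text{ always},\qquad D_{ef}=O(N^{-2})\ \text{ if }e\cap f=\emptyset.\tag{A1}$$

In particular $G_{ef}=O(N^{-|e\setminus f|})$, where $|e\setminus f|$ counts nodes. Counting the free nodes of the intermediate link shows that this decay is preserved by matrix products.

To prove (15), restrict the equation for $G_{\cdot f}$ to a star $i$ containing $f$. By (A1), the links outside the star add a source that is $O(1/N)$ at $f$ and $O(N^{-2})$ elsewhere. The off-diagonal entries of $G$ in that star therefore agree with those of $(\mathbb 1-B^{(i)})^{-1}$ up to $O(N^{-2})$. Replace $B$ by $sB$. The $s$-derivatives of the two sides of (15) differ by $O(N^3)$ terms of size $O(N^{-3})$. Integration over $0\le s\le1$ gives (15).

## Appendix B: Concentration of the local fields

Let $y_e=(\tau_e-\rho_e)/\sqrt{v_e}$, so that $y_e^2=1+a_ey_e$. Let $P_0$ be the product measure with means $\rho$, and $\langle\cdot\rangle_0$ its average. Writing $\phi_e=\partial_eF_0(\rho)+\eta_e/\sqrt{v_e}$, the Gibbs measure is proportional to $P_0\,e^{\eta\cdot y+K}$, with

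$$K=\tfrac12y\cdot By+\sum_\Delta t_\Delta y_ey_fy_g.$$

The local field on link $e=ij$ is

$$h_e=\eta_e+u_e+r_e,\qquad u_e=(By)_e,\qquad r_e=\sum_kt_{ijk}y_{ik}y_{jk}.$$

Given all other links, $y_e$ has mean $p_e=\psi_e(h_e)$ and variance $\sigma_e=\psi_e'(h_e)$. Here $\psi_e(h)=\partial_h\log\langle e^{hy_e}\rangle_0=h+\frac12a_eh^2+\dots$ has bounded derivatives. Any observable can be written as $Y=Y^0+y_e\partial_eY$, with $Y^0$ and $\partial_eY$ not involving $y_e$. With $\xi_e=y_e-p_e$,

$$\langle\xi_eY\rangle=\langle\sigma_e\partial_eY\rangle.\tag{B1}$$

In this appendix $\|\eta\|_\infty\le N^{-3/8}$. An event is *negligible* if its probability is $O(N^{-k})$ for every $k$.

**1. A mean-field bound.** For a linear form $\ell(y)$ with bounded coefficients,

$$\log\langle e^{K+\ell}\rangle_0\le\max_q\Big[K+\ell-\sum_e{\rm KL}(q_e\|\rho_e)\Big]+o(N^2),\tag{B2}$$

where $K+\ell$ is evaluated at $\tau=q$ and KL is relative entropy. We use correlation rounding [16]. The left side equals $\langle K+\ell\rangle_\mu-{\rm KL}(\mu\|P_0)$ for the corresponding Gibbs measure $\mu$.

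Reveal the stars of $L$ independent uniformly chosen nodes in succession. Together they carry at most $\log2$ of information about any link. So there is a set of fewer than $L$ stars, given which the mutual information between link $e$ and star $k$ is at most $(\log2)/L$ on average over $e$ and $k$.

Let $q$ be the conditional means. Apply Pinsker's inequality to the conditional covariances of $y_{ij}$ with $y_{ik}y_{jk}$, and of $y_{ik}$ with $y_{jk}$. It shows that replacing $\tau$ by $q$ changes $\langle K\rangle_\mu$ by $O(N^2L^{-1/2})$. Moreover,

$${\rm KL}(\mu\|P_0)\ge\Big\langle\sum_e{\rm KL}(q_e\|\rho_e)\Big\rangle_\mu-LN\log2.$$

Taking $L\approx\sqrt N$ proves (B2). Revealing single links instead proves the same bound, with error $o(N)$, for $K$ restricted to one star (that is, with $y=0$ elsewhere).

**2. The fields are small.** Let $n$ be the number of links in either system, and let the coefficients of $\ell$ be at most 1 in modulus. Condition (3) says that $\sum_e{\rm KL}(q_e\|\rho_e)-K\ge c\|q-\rho\|_2^2$. So (B2) gives $\log\langle e^{K+\lambda\ell}\rangle_0\le O(\lambda^2n)+o(n)$. Jensen's inequality gives $\langle e^K\rangle_0\ge1$. Hence, for any measure whose weights differ from $P_0e^K$ by factors $e^{\pm\zeta n}$, Chernoff's bound yields

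$$P(|\ell|>\varepsilon n)\le2\exp[-(c_1\varepsilon^2-2\zeta-o(1))n],\qquad c_1>0.\tag{B3}$$

Fix a node $i$. For each of the $2^{N-1}$ configurations of its star, the part of $K$ coupling the star to the other links is $O(1/N)$ times such a form in those links. Apply (B3) to the whole graph and take a union bound. For any fixed $\zeta>0$, this coupling is at most $\zeta N$ for all star configurations, outside a negligible event determined by the other links.

We can therefore apply (B3) to star $i$, conditionally on the other links. The sum $\sum_k(B_{ij,ik}+t_{ijk}y_{jk})y_{ik}$ is then $O(1/N)$ times a linear form in that star. The rest of $u_{ij}$ is handled with star $j$. Thus $\|h\|_\infty>\varepsilon$ is negligible for every fixed $\varepsilon>0$.

**3. A quantitative bound.** We follow the idea of Ref. [17]. Let $Y=\sum_{k\ne i,j}c_k\xi_{ik}$, where the $c_k=O(1/N)$ do not involve the links $il$ with $l\ne j$. Flipping one of those links changes $Y$ by $O(1/N)$. By (B1),

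$$\langle Y^{2m}\rangle\le O(1/N)\,\big\langle(|Y|+O(1/N))^{2m-2}\big\rangle.$$

By induction $\langle Y^{2m}\rangle=O(N^{-m})$, so $|Y|>N^{-2/5}$ is negligible. Now write

$$u=Bp+B\xi,\qquad r_{ij}=\sum_kt_{ijk}\,(y_{jk}\xi_{ik}+p_{ik}\xi_{jk}+p_{ik}p_{jk}).$$

Every sum containing $\xi$ splits into sums of the form $Y$. For the middle term of $r_{ij}$, we first remove the dependence of $p_{ik}$ on $y_{jk}$, at a cost $O(1/N)$. Since $p=h+O(h^2)$,

$$(\mathbb 1-B)h=\eta+O(N^{-2/5})+O(\|h\|_\infty^2)$$

outside a negligible event. Appendix A and step 2 let us absorb the last term. We obtain

$$\|h\|_\infty=O(N^{-3/8})\ \text{ outside a negligible event},\qquad(\mathbb 1-B)\langle y\rangle=\eta+O(N^{-2/5}).\tag{B4}$$

The continuous map $\eta\mapsto\eta-(\mathbb 1-B)\langle y\rangle$ thus sends the cube $\|\eta\|_\infty\le N^{-3/8}$ into itself. By Brouwer's theorem it has a fixed point, and there $\langle y\rangle=0$. This is the Gibbs state with densities $\rho$.

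## Appendix C: Decay of the cumulants

Besides the bounds $\Gamma$ and $\delta$, we use only three facts: $\langle y\rangle=0$, $\mathbb 1-B$ is uniformly positive definite, and $\|h\|_\infty>N^{-1/3}$ is negligible.

We also use the Leonov–Shiryaev formula [18]. A joint cumulant of products is the sum, over partitions of the individual variables that connect all the products, of the products of the cumulants of the blocks. Singleton blocks vanish here.

For a list of links let $\nu=V-2$, and put $\chi_m(\nu)=\min(\nu,m+\nu/6)$. This function is nondecreasing, subadditive and 1-Lipschitz. Let $\mathcal P(m)$ be the statement that every cumulant of two or more links is $O(N^{-\chi_m(\nu)})$. We prove $\mathcal P(1/3)$, and that $\mathcal P(m)$ implies $\mathcal P(m+1/6)$. This gives (8), since $\chi_m(\nu)=\nu$ for large $m$.

It suffices to consider distinct links. Indeed, for a nonempty list $A$,

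$$\kappa(y_e,y_e,A)=a_e\kappa(y_e,A)-\sum_{A_1\sqcup A_2=A}\kappa(y_e,A_1)\kappa(y_e,A_2),$$

and subadditivity allows induction on the length of the list.

**Initial bound.** Condition on the links outside a fixed set $A$. Outside a negligible event, the weight relative to $P_0$ is $\prod_T(1+w_T)$. Here $T$ ranges over subsets of $A$ with at most three links, and $w_T=O(N^{-|T|/3})$ involves only the links in $T$. A term of the expanded product contributes to $\langle\prod_Ay_e\rangle$ only if its sets cover $A$.

This moment is therefore $O(N^{-|A|/3})$, and so is the cumulant. Since $|A|\ge(\nu+2)/2$, we have $\mathcal P(1/3)$. Also $\eta_e=\langle h_e\rangle-\langle r_e\rangle=O(N^{-1/3})$.

**Inductive step.** For $f\notin A$ put $k_f=\kappa(y_f,A)=\kappa(p_f,A)$. Then

$$k_f-\sum_{f'\notin A}B_{ff'}k_{f'}=\sum_{f'\in A}B_{ff'}\kappa(y_{f'},A)+\kappa(p_f-u_f,A).\tag{C1}$$

Let $\nu$ be the number of nodes of $A$ outside $f$. We claim that the right side is $O(N^{-\chi_{m+1/6}(\nu)})$. The first sum has exponent at least $1+\chi_m(\nu-1)$, which suffices.

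For the last term, expand $\psi_f$ around $\eta_f$ to an order high enough that the remainder can be discarded. Apart from a constant, this leaves $O(N^{-1/3})u_f$, a bounded multiple of $r_f$, and bounded multiples of products of two or more factors $u_f,r_f$. Each factor is a sum over a third node, its *apex*, with coefficients $O(1/N)$.

Consider a product of $j$ factors. Group its terms by the coincidences of the apexes with each other and with the nodes of $f$ and $A$. If there are $j-d$ distinct new nodes, the group has total weight $O(N^{-d})$.

In the Leonov–Shiryaev formula, each block contains a link from the product. Call one such link its *anchor*. The number $\nu_b$ of block $b$ counts its nodes outside the anchor. Each node of $A$ outside $f$ either is an apex, which can happen for at most $d$ nodes, or is counted by some $\nu_b$. Hence

$$d+\sum_b\nu_b\ge\nu.$$

The group has exponent $d+\sum_b\chi_m(\nu_b)\ge\chi_m(\nu)$. This settles the term $O(N^{-1/3})u_f$.

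All other products contain at least two links. If $\chi_m(\nu_b)=\nu_b$ for every block, the exponent is at least $\nu$ and we are done. Otherwise it is at least $d+m+\sum_b\nu_b/6$, and we gain $1/6$ over $m+\nu/6$ in each of the following cases.

- If $d\ge1$, the gain is at least $5/6$.
- If $d=0$ and some block contains two links from the product, those links are distinct. The second one supplies an extra node, so $\sum_b\nu_b\ge\nu+1$.
- Otherwise there are at least two blocks, each with $\nu_b\ge1$. The second block has $\chi_m(\nu_b)\ge\nu_b/6+1/3$.

This proves the claim.

Finally, solve (C1) for $k_e$ using Appendix A. Group the links $f$ by $l=|f\setminus e|$ and by the number $n\le l$ of their nodes outside $e$ and $A$. A group has $O(N^n)$ members, each with inverse-matrix entry $O(N^{-l})$. Replacing $e$ by $f$ lowers $\nu$ by at most $l-n$. The Lipschitz property now gives $\mathcal P(m+1/6)$.

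## Appendix D: Pair and triangle correlations

### 1. Power counting

Fix a set $S$ of at most four *base* nodes. Links inside $S$ are base links. For a base link $e=ij$ define the *outer fields*

$$u_e^i=\sum_{k\notin S}B_{e,ik}y_{ik},\qquad u_e^j=\sum_{k\notin S}B_{e,jk}y_{jk},\qquad r_e^*=\sum_{k\notin S}t_{ijk}y_{ik}y_{jk}.$$

They *use* the base nodes $i$, $j$, and both, respectively. Let $X_e$ be their sum. Then $h_e=\eta_e+X_e+\iota_e$, where $\iota_e=O(1/N)$ involves only base links.

Let $Z_1,\dots,Z_n$ be outer fields, and let $Y_1,\dots,Y_l$ be bounded functions of base links, with $l\ge1$. Then:

(i) $\kappa(Z_1,\dots,Z_n)=O(N^{1-n})$. Up to $O(N^{-n})$, only partitions in which every block has a single base node contribute. In particular, the cumulant is $O(N^{-n})$ if some base node is used by exactly one field.

(ii) $\kappa(Y_1,\dots,Y_l,Z_1,\dots,Z_n)=O(N^{-n})$.

To prove this, consider the terms with $j$ distinct apexes, whose total weight is $O(N^{j-n})$. Regard each apex as a vertex. In case (ii), regard all base links together as one more vertex. A block meeting $m_b$ vertices has $\nu_b\ge m_b-1$. In case (i) the inequality is strict if the block has two base nodes. Connectedness gives $\sum_b(m_b-1)\ge j-1$ in case (i), and $\sum_b(m_b-1)\ge j$ in case (ii). Now apply (8).

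In particular $\langle X_e\rangle$ and $\langle X_e^2\rangle$ are $O(1/N)$, so $\langle p_e\rangle=0$ implies $\eta_e=O(1/N)$.

Give *order* $1/2$ to the outer fields and order 1 to $\eta,\iota,B,t$. By (i) and (ii), a monomial of order $\omega$, times a bounded function of base links, has average $O(N^{-\lceil\omega\rceil})$. Taylor remainders of integer order obey the same bound by Hölder's inequality. To accuracy $O(N^{-3})$ we may thus discard all terms of order $5/2$ or more.

### 2. Pairs

Let $C=\langle yy^T\rangle$ and $n_e=p_e-u_e$. Then $z=(\mathbb 1-B)y=\xi+n$ and $\langle n\rangle=0$. Define $\Sigma$ by $\langle zz^T\rangle=\mathbb 1-B+\Sigma$, so that

$$C=G+G\Sigma G.\tag{D1}$$

Equation (B1) gives $\Sigma_{ee}=\langle\sigma_e\rangle-1+\langle n_e^2\rangle=O(1/N)$. For $e\ne f$ it gives

$$\Sigma_{ef}=B_{ef}(1-\langle\sigma_f\rangle)+\langle\sigma_e\partial_en_f\rangle+{\rm Cov}(n_e,n_f).\tag{D2}$$

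Take $S=e\cup f$. Up to a constant and terms of order at least 2, $n_e$ is the sum of $r_e^*$, $r_e-r_e^*$, $\frac12a_eX_e^2$, and multiples of $(\eta_e+\iota_e)X_e$ and $X_e^3$. We claim that

$${\rm Cov}(n_e,n_f)={\rm Cov}(r_e^*,r_f^*)+\tfrac12a_ea_f{\rm Cov}(X_e,X_f)^2+O(N^{-3}).\tag{D3}$$

The second term comes from ${\rm Cov}(X_e^2,X_f^2)$. The other terms of order at most 2 are $O(N^{-3})$, for the following reasons and their counterparts with $e,f$ exchanged.

- The field $r_e^*$ uses a node that $X_f$ does not. So (i) and (ii) bound its covariances with $X_f^2$, $X_f^3$ and $(\eta_f+\iota_f)X_f$.
- The covariance of $r_e-r_e^*$ with $X_f^2$ is bounded by (ii).
- The covariance of $r_e-r_e^*$ with $r_f^*$ is $O(1/N)$ times covariances of products of four distinct links on at least four nodes. These are $O(N^{-2})$ by (8).
- The covariance of $r_e-r_e^*$ with $r_f-r_f^*$ is $O(N^{-2})$ times covariances of two different pairs of links. These are $O(1/N)$.

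*Disjoint links.* The first two terms of (D2) vanish, and ${\rm Cov}(X_e,X_f)=O(N^{-2})$ by (i). In ${\rm Cov}(r_e^*,r_f^*)$, equal apexes contribute $O(N^{-1}N^{-2})$ and distinct apexes contribute $O(N^{-4})$. Hence $\Sigma_{ef}=O(N^{-3})$.

*Adjacent links.* Let $e=ij$, $f=il$, $g=jl$ and $t=t_{ijl}$. Distinct apexes contribute $O(N^{-3})$ to ${\rm Cov}(r_e^*,r_f^*)$. For equal apexes we use $y_{ik}^2=1+a_{ik}y_{ik}$ and obtain

$${\rm Cov}(r_e^*,r_f^*)=\sum_{k\notin S}t_{ijk}t_{ilk}C_{jk,lk}+O(N^{-3}).\tag{D4}$$

Write $h_f=h^0+\beta y_e$ with $\beta=B_{ef}+ty_g$. Then

$$\partial_en_f=\beta\psi_f'(h^0)-B_{ef}+\tfrac12a_e\beta^2\psi_f''(h^0)+O(N^{-3}).$$

We have $\langle\beta^2\rangle=B_{ef}^2+t^2$. Also $\langle\sigma_f-\psi_f'(h^0)\rangle$, $\langle y_gX_eX_f\rangle$, $\langle y_gX_e^2\rangle$ and $\langle y_gX_f^2\rangle$ are all $O(N^{-2})$. Up to $O(N^{-3})$, the first two terms of (D2) therefore equal

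$$a_ea_f\Big[B_{ef}\langle X_eX_f\rangle+\tfrac12(B_{ef}^2+t^2)\Big]+ta_e\big(B_{eg}+\langle y_gX_e\rangle\big)+ta_f\big(B_{fg}+\langle y_gX_f\rangle\big).\tag{D5}$$

These estimates show that $\Sigma_{ef}=O(N^{-1-|e\setminus f|})$ for all $e,f$. By (D1) and $C_{ee}=1$,

$$C_{ef}=D_{ef}+O(N^{-1-|e\setminus f|})\quad(e\ne f),\qquad\Sigma_{ee}=-D_{ee}+O(N^{-2}).\tag{D6}$$

Put $D^\circ=BD=D-B$. Inserting (D6) in the outer fields, and using (8), (A1) and (i), gives, up to $O(N^{-2})$,

$$\langle y_{ik}u_e^i\rangle=D_{e,ik}\ \ (k\notin S),\qquad\langle y_gX_e\rangle=D^\circ_{eg},\qquad\langle X_eX_f\rangle=D^\circ_{ef}.\tag{D7}$$

Adding (D3)–(D5), we conclude that

$$\Sigma_{ef}=\tfrac12a_ea_f(D_{ef}^2+t^2)+t(a_eD_{eg}+a_fD_{fg})+\sum_{k\notin S}t_{ijk}t_{ilk}D_{jk,lk}+O(N^{-3}).\tag{D8}$$

### 3. Triangles

Keep $S=\{i,j,l\}$ and condition on all links other than $e,f,g$. These three links feel the fields $\eta_e+X_e$, and so on, and the interaction $K_\Delta=ty_ey_fy_g+\sum_{\rm cyc}B_{fg}y_fy_g$. Put $\pi_e=\psi_e(\eta_e+X_e)$. Expanding in $K_\Delta$ through order 2, the conditional mean of $y_ey_fy_g$ is

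$$\begin{aligned}&\pi_e\pi_f\pi_g+t\Big[1+\sum_{\rm cyc}(a_e\pi_e+a_fa_g\pi_f\pi_g)\Big]+\sum_{\rm cyc}B_{fg}\pi_e(1+a_f\pi_f+a_g\pi_g)\\&\qquad+\tfrac12t^2a_ea_fa_g+\sum_{\rm cyc}(ta_fa_gB_{fg}+a_eB_{ef}B_{eg}).\end{aligned}$$

The conditional mean of $y_e$ is $\pi_e$ plus terms of order at least $3/2$. Hence $\langle\pi_e\rangle=O(N^{-2})$. By (D7) and (i), $\langle\pi_e\pi_f\rangle=D^\circ_{ef}+O(N^{-2})$ and

$$\langle\pi_e\pi_f\pi_g\rangle=\kappa(X_e,X_f,X_g)+\sum_{\rm cyc}a_eD^\circ_{ef}D^\circ_{eg}+O(N^{-3}).$$

By (i), the last cumulant receives contributions only when each base node is used by two fields or by none. This leaves $\kappa(r_e^*,r_f^*,r_g^*)$ and the three cumulants of the form $\kappa(r_e^*,u_f^i,u_g^j)$. In each of them the links are paired within stars. The first is dominated by three equal apexes, and the others follow from (D7). Collecting terms,

$$\begin{aligned}\langle y_ey_fy_g\rangle={}&t+\tfrac12t^2a_ea_fa_g+\sum_{\rm cyc}(ta_fa_gD_{fg}+a_eD_{ef}D_{eg})\\&+\sum_{k\notin S}\Big[t_{ijk}t_{ilk}t_{jlk}+\sum_{\rm cyc}t_{ijk}D_{ik,il}D_{jk,jl}\Big]+O(N^{-3}).\end{aligned}\tag{D9}$$

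## Appendix E: Integration over the coupling

Replace $\gamma$ by $s\gamma$, with $0\le s\le1$, at fixed $\rho$. The left side of (3) is affine in $s$, and ${\rm KL}(q\|\rho)\ge2(q-\rho)^2$. So (3) holds for all $s$ with constant $\min(c,2)$, and the preceding estimates are uniform in $s$. With a dot denoting $\partial_s$, Eqs. (1) and (D1) give the exact identity

$$\dot F_0-\dot F=\tfrac12\operatorname{tr}(\dot BG)+\tfrac12\operatorname{tr}(\Sigma\,G\dot BG)+\sum_\Delta\dot t_\Delta\langle y_ey_fy_g\rangle.\tag{E1}$$

Regard $W_2$ as a polynomial in the $t_\Delta$ and the entries $D_{ef}=D_{fe}$. Direct differentiation of (6) and (7) shows that:

- the leading term of $\Sigma_{ee}$ in (D6) is $2\,\partial W_2/\partial D_{ee}$;
- the leading term of (D8) is $\partial W_2/\partial D_{ef}$;
- the leading term of (D9) is $\partial(W_1+W_2)/\partial t_\Delta$.

Since $\dot D=G\dot BG$, substituting these terms in (E1) gives exactly $\dot W_1+\dot W_2$.

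The matrix $G\dot BG$ obeys the bounds (A1). The errors from diagonal entries, adjacent pairs, disjoint pairs and triangles therefore total

$$O\big(N^2N^{-2}N^{-1}+N^3N^{-3}N^{-1}+N^4N^{-3}N^{-2}+N^3N^{-3}N^{-1}\big)=O(1/N).$$

At $s=0$ we have $F=F_0$ and $W_1=W_2=0$. Integration proves (5).

For (9), let $\eta$ be the field that produces the densities $\rho$. Appendix D with $S=e$ gives

$$0=\langle p_e\rangle=\eta_e+\langle r_e\rangle+\tfrac12a_e\langle u_e^2+r_e^2\rangle+O(N^{-2}).$$

Up to $O(N^{-2})$, Eqs. (8), (D1) and (D6) give $\langle r_e\rangle=\sum_{\Delta\ni e}t_\Delta D_{fg}$, $\langle u_e^2\rangle=D_{ee}$ and $\langle r_e^2\rangle=\sum_{\Delta\ni e}t_\Delta^2$. Thus $\eta=-\theta+O(N^{-2})$. By (1), at $\phi=\nabla F_0(\rho)$,

$$\log\Xi(\phi)=\phi\cdot\rho-F(\rho)+\log\langle e^{-\eta\cdot y}\rangle,$$

where the average is taken in the state with densities $\rho$.

Along the segment from $\eta$ to 0, (B4) shows that the densities stay within $O(N^{-2/5})$ of $\rho$. After recentering at those densities, the three facts used in Appendix C still hold, so (8) holds on the whole segment. The third cumulant of $\eta\cdot y$ is therefore $O(N^{-3}N^2)$ throughout. Taylor's theorem and (D6) give

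$$\log\langle e^{-\eta\cdot y}\rangle=\tfrac12\eta\cdot C\eta+O(1/N)=\tfrac12\theta\cdot G\theta+O(1/N),$$

which proves (9).

## Appendix F: Stability criteria

**Criterion 1.** At an interior profile $q$, put $v_e=q_e(1-q_e)$ and rescale the variation of $q_e$ by $\sqrt{v_e}$. The Hessian of $F_0$ becomes the identity minus a sum over triangles. Each triangle contributes $\gamma_\Delta/N$ times a $3\times3$ matrix with zero diagonal and off-diagonal entries $q_e\sqrt{v_fv_g}$.

Each link lies in fewer than $N$ triangles, and $v_e\le1/4$. So it suffices to bound the norm $\lambda$ of this matrix by $8/27$. We have $\lambda^3=\lambda P+2R$, where

$$R=\prod_{e\in\Delta}q_e^2(1-q_e)\le(4/27)^3,\qquad P=\sum_{\rm cyc}q_e^2v_fv_g=\frac{s_2}{(1+s_1+s_2+s_3)^2}.$$

Here $s_1,s_2,s_3$ are the elementary symmetric functions of the three numbers $(1-q_e)/q_e$. We claim that

$$1+s_1+s_2+s_3\ge\tfrac{9\sqrt3}4\sqrt{s_2}.$$

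If $s_1\ge2\sqrt{s_2}$, the left side is at least $4\sqrt{s_2}$, which suffices. Otherwise $\sqrt{3s_2}\le s_1\le2\sqrt{s_2}$, and Schur's inequality gives $s_3\ge s_1(4s_2-s_1^2)/9$. The resulting lower bound is concave in $s_1$, so only the endpoints matter. The upper endpoint has just been treated. At the lower one, the claim is $(1+x)^3\ge27x/4$ with $x=\sqrt{s_2/3}$, which is the arithmetic–geometric mean inequality.

Hence $P\le16/243$. Since $(8/27)^3=(8/27)(16/243)+2(4/27)^3$, we get $\lambda\le8/27$.

**Criterion 2.** The arithmetic–geometric mean inequality gives

$$q_eq_fq_g\le\tfrac13\rho_e\rho_f\rho_g\sum_{e'\in\Delta}(q_{e'}/\rho_{e'})^3.$$

For nonnegative couplings it follows that $F_0(q)\ge\sum_e[\Phi_2(q_e)-\lambda_eq_e^3/3]$. The two sides have the same value and gradient at $q=\rho$. Summing the assumed one-link inequalities gives (3).
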